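\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareFontFamily{U}{wncy}{}
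\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Visualizing elements of Sha[$n$] in jacobians of small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruin and Dahmen showed that jacobians of genus $2$ curves suffice to
visualize the elements of order three in the Shafarevich-Tate group of an
elliptic curve over a number field. For elements of arbitrary order $n$, the
known bound on the dimension of a visualizing abelian variety is $n$. We prove
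that an element of order $n\geq 3$ is visible in the jacobian of a curve of
genus $\lfloor n/2\rfloor+1$ whenever $4\nmid n$, and that for odd $n$ the
curve can be taken hyperelliptic. Elements of order $4$ are visible in
principally polarized abelian threefolds. The proofs only use that the torsor
has a divisor of degree $n$. For such torsors and squarefree $n$ we determine
the optimal bound on the dimension over every number field: it is
$1+\sum_{p\mid n}\lfloor p/2\rfloor$. In particular, the genus $(p+1)/2$ is
optimal for them for every odd prime $p$.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a field $k$ of characteristic $0$, with
algebraic closure $\kbar$. Following Mazur, we call $\xi\in H^1(k,E)$
\emph{visible} in an abelian variety $A/k$ if there is an embedding $E\to A$
such that $\xi$ lies in the kernel of
\[H^1(k,E)\longrightarrow H^1(k,A).\]
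Equivalently, the torsor with class $\xi$ is a coset of $E$ in $A$. We ask how
small $A$ can be, in particular when $A$ is required to be a jacobian.

Suppose that $k$ is a number field and that $\xi\in\Sha(E/k)$ has order $n$.
An abelian surface suffices for $n=3$ by Mazur \cite{Ma} and for $n=2$ by
Klenke \cite{Kl}. It can be taken to be the jacobian of a genus $2$ curve, by
Bruin and Dahmen \cite{BD} for $n=3$ and by Bruin \cite{Br} for $n=2$ (see
also \cite{BCC}). Fisher \cite{F2} recently showed that any two elements of
order $2$ are visible in a common surface. On the other hand, there are
elements of order $4$ that are not visible in a principally polarized surface
\cite{BF}, and elements of orders $6$ and $7$ that are not visible in any
surface \cite{F1}. (The preprint \cite{Sa} asserts that surfaces, with no
condition on the polarization, suffice for order $4$. The later paper
\cite{BF} treats this as open, and we do not use it.) For general $n$, a
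construction of de Jong \cite{CM} makes $\xi$ visible in the jacobian of a
cover of $E$, and Agashe and Stein \cite{AS} use Weil restriction to reach
dimension $n$. This is still the general bound recorded in \cite{BCC,F2}.

Here we extend the theorem of Bruin and Dahmen to all orders $n\geq3$. We show
that $\xi$ is visible in the jacobian of a curve of genus
$\lfloor n/2\rfloor+1$ if $4\nmid n$, and of genus $n$ if $4\mid n$
(Theorem~\ref{thm:main}). For odd $n$ the curve is hyperelliptic. Elements of
order $4$ are visible in principally polarized threefolds
(Theorem~\ref{thm:four}), which is best possible by \cite{BF}. Among all
abelian varieties we reach dimension
\begin{equation}\label{eq:d}
d(n):=1+\sum_{q}h(q),\qquad
h(q):=\begin{cases}\lfloor q/2\rfloor&\text{if }4\nmid q,\\
3q/4-1&\text{if }4\mid q,\end{cases}
\end{equation}
where $q$ runs over the prime powers exactly dividing $n$
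(Corollary~\ref{cor:dim}). We have $d(n)<n$ for all $n\geq3$.

These results hold over any field of characteristic $0$, for every torsor with
a rational divisor of degree $n$. In that generality $d(n)$ is optimal for
every squarefree $n$, over every number field (Theorem~\ref{thm:sharp}). In
particular the genus $(p+1)/2$ is optimal for every odd prime $p$. For odd
squarefree $n$, the bound $d(n)$ is also attained by everywhere locally trivial
classes over function fields of curves (Proposition~\ref{prop:ff}). We do not
prove that it is attained within $\Sha$ over number fields, and we do not know
whether genus $n/2+1$ suffices when $4\mid n$.

\section{Torsors and twisted bundles}\label{sec:torsors}

Let $C$ be the torsor with class $\xi\in H^1(k,E)$, so that $E=\Pic^0(C)$. We
write $O$ for the origin of $E$, and identify $E$ with $\Pic^0(E)$ through
$\eta(x):=\sO((x)-(O))$.

\begin{definition}
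The class $\xi$ \emph{has degree $n$} if $C$ has a $k$-rational divisor of
degree $n$, that is, if the index of $\xi$ divides $n$.
\end{definition}

By Riemann-Roch, this means that $\xi$ is killed by an \'etale $k$-algebra of
degree $n$. It also means that $\xi$ is the image of some
$\delta\in H^1(k,E[n])$ whose obstruction $\Ob(\delta)\in\Br(k)$ vanishes.
Here $\Ob(\delta)$ is, up to sign, the class of the Brauer-Severi variety
obtained by twisting the linear system $|n\cdot O|$ by $\delta$; see
\cite{CFOSS}. Over a number field, every element of $\Sha(E/k)[n]$ has degree
$n$ by Cassels \cite{Ca}.

\begin{lemma}\label{lem:degree}
Suppose that $\xi$ has degree $n$.
\begin{enumerate}
\item If $n=n_1n_2$ with $\gcd(n_1,n_2)=1$, then $\xi=\xi_1+\xi_2$, where
$\xi_i$ has degree $n_i$.
\item If $n=2j$ with $j\geq2$, then $\xi$ has degree $j$ over an extension of
$k$ of degree at most $2$.
\end{enumerate}
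\end{lemma}

\begin{proof}
(1) We have $n\xi=0$. Let $\xi_i$ be the component of order dividing $n_i$. It
is a multiple of $\xi$, so its index divides $n$. Index and order have the
same prime divisors \cite{LT}, so the index divides $n_i$.

(2) Let $D$ be a rational divisor of degree $2j$. The non-split extensions
$0\to\sO_C\to\sE\to\sO_C(D)\to0$ are parametrized by the space $\PP^{2j-1}$ in
which $|D|$ embeds $C$. An unstable one lies in the span of an effective
divisor of degree $j-1$, and these spans sweep out a set of dimension at most
$2j-3$. So there is a semistable $\sE$ over $k$. Over $\kbar$, its line
subbundles of degree $j$ are parametrized by one point, two points or a smooth
conic \cite{At}. Hence one of them is defined over an extension of degree at
most $2$.
\end{proof}

Until the end of Section~\ref{sec:det} we assume that $n\geq3$ and
$n\not\equiv2\pmod4$, and we write
\begin{equation}\label{eq:me}
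n=2m+e,\qquad e\in\{1,2\}.
\end{equation}
Then $m\geq1$ and $\gcd(m,n)=1$. We use Atiyah's classification \cite{At} in
the following form. On a genus $1$ curve over $\kbar$, an indecomposable
bundle is semistable. For coprime rank and degree there is exactly one stable
bundle with each determinant, so any two such bundles differ by a twist by a
line bundle of degree $0$.

Fix $c_0\in C(\kbar)$. For $\sigma\in\Gal(\kbar/k)$ put
$N_\sigma:=\eta(c_0-\sigma c_0)$. This cocycle represents $-\xi$. For a
reduced divisor $D=q_1+\dots+q_n$ on $C_{\kbar}$ put
\[W_D:=\eta(q_1-c_0)\oplus\dots\oplus\eta(q_n-c_0).\]

\begin{prop}\label{prop:twisted}
Suppose that $\xi$ has degree $n$. There is a stable bundle $U$ of rank $n$
and degree $m$ on $E_{\kbar}$ with the following property. For every reduced
effective $k$-rational divisor $D$ of degree $n$ on $C$ there are isomorphisms
\[{}^\sigma U\simeq U\otimes N_\sigma,\qquad
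{}^\sigma W_D\simeq W_D\otimes N_\sigma\qquad(\sigma\in\Gal(\kbar/k))\]
that induce a descent datum on $\sHom(U,W_D)$.
\end{prop}

\begin{proof}
Let $D_0$ be a rational divisor of degree $n$, and let $\sF$ be the stable
bundle of rank $m$ and determinant $\sO(-D_0)$ on $C_{\kbar}$. It is simple
and isomorphic to its conjugates, so the obstruction to descending it is a
class in $\Br(k)$. This class is killed by $m$, because $\det\sF$ descends. It
is killed by $n$, because $H^1(C_{\kbar},\sF)$ has dimension $n$. Hence $\sF$
descends to $C$.

Let $\sP$ be the Poincar\'e bundle on $(C\times E)_{\kbar}$ that is trivial on
$C\times\{O\}$ and restricts to $\eta(q-c_0)$ on $\{q\}\times E$. Write $\pr$
for the projection to $E$. Then
\[W_D=\pr_*(\sO_D\otimes\sP),\qquad\text{and we put}\qquad
U:=R^1\pr_*(\sF\otimes\sP).\]
The Fourier-Mukai transform is an equivalence which sends (rank, degree)
$=(r,d)$ to $(d,-r)$; see \cite{Mu}. Since $\sF$ is stable of negative degree,
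its transform is $U[-1]$. So $U$ is a simple bundle of rank $n$ and degree
$m$, and it is therefore stable.

By the see-saw principle there are isomorphisms
${}^\sigma\sP\simeq\sP\otimes\pr^*N_\sigma$, and these satisfy the cocycle
condition up to scalars. As $\sF$ and $\sO_D$ are defined over $k$, they induce
the stated isomorphisms. The same scalars occur for $U$ and for $W_D$, so they
cancel in $\sHom(U,W_D)$.
\end{proof}

\section{Visibility in jacobians}

The following criterion is a form of the idea behind de Jong's construction
\cite{CM}, which is to split the Brauer class attached to $\xi$ on a cover of
$E$.

\begin{lemma}\label{lem:criterion}
Let $X/k$ be a smooth projective geometrically connected curve with a rational
divisor of degree $1$, and let $\pi:X\to E$ be a morphism such that
$\pi^*:E\to\Jac(X)$ is injective. Suppose that there is a line bundle $M$ on
$X_{\kbar}$ with ${}^\sigma M\simeq M\otimes\pi^*N_\sigma$ for all $\sigma$.
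Then $\xi$ is visible in $\Jac(X)$.
\end{lemma}

\begin{proof}
After twisting by a rational divisor we may assume that $\deg M=0$. Then
$\pi^*N_\sigma$ is the coboundary of the point $M\in\Jac(X)(\kbar)$.
\end{proof}

We also need three standard operations; compare \cite{AS,BCC,Ma}.

\begin{lemma}\label{lem:operations}
\begin{enumerate}
\item If $\xi_i$ is visible in $A_i$ for $i=1,2$, then $\xi_1+\xi_2$ is
visible in an abelian variety of dimension $\dim A_1+\dim A_2-1$.
\item If $\xi$ is visible in $A$ over a finite extension $L/k$, then $\xi$ is
visible in $\Res_{L/k}A$.
\item Let $\xi$ be the image of $\delta\in H^1(k,E[n])$, and let
$\psi:E[n]\to B$ be an embedding into an abelian variety such that
$\psi(\delta)=0$ in $H^1(k,B)$. Then $\xi$ is visible in the quotient of
$E\times B$ by the graph of $-\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the quotient of $A_1\times A_2$ by $\{(x,-x):x\in E\}$. Part (2)
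is Shapiro's lemma. In (3), the two maps from $E[n]$ to the quotient, through
$E$ and through $B$, coincide.
\end{proof}

A natural source of pairs $(X,M)$ is a square matrix on a surface: $X$ is the
zero locus of the determinant and $M$ is the cokernel, as in \cite{Be}. If
the matrix maps $U$ to $W_D$, then Proposition~\ref{prop:twisted} gives $M$
the Galois behaviour required by Lemma~\ref{lem:criterion}. This leaves a
geometric question.

\begin{question}
On which surface over $E$ does such a matrix define a smooth curve of small
genus?
\end{question}

\section{Determinantal curves on the symmetric square}\label{sec:det}

In this section we work over $\kbar$. Let $S:=\Sym^2E$ and let $s:S\to E$ be
the sum map. This is a ruled surface, whose geometry is studied in detail in
\cite{CC}. Let $F$ be the fiber over $O$ and let $H:=\{\{O,x\}:x\in E\}$. We
have $H^2=H\cdot F=1$ and $F^2=0$. The bundle $V:=s_*\sO(H)$ has rank $2$ and
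degree $1$, and $S$ is the space of line quotients of $V$. Writing $\equiv$
for numerical equivalence, we put $G:=2H-F$, so that
\[K_S\equiv-G,\qquad G^2=0,\qquad G\cdot H=1,\qquad G\cdot F=2.\]

The curves $\Gamma_c:=\{\{x,x+c\}:x\in E\}$, for $c\in E$, cover $S$. If $c$
has order $2$, then $\Gamma_c\simeq E/\langle c\rangle$ and, as one sees by
intersecting with $H$ and $F$, we have $\Gamma_c\equiv G$. Otherwise
$\Gamma_c\simeq E$ and $\Gamma_c\equiv2G$. In particular $G$ and $H$ are nef.
A section of $s$ has class $H+bF$ for some $b\in\ZZ$, and its
self-intersection is $1+2b=(H+bF)\cdot G$. This number is odd and positive, so
$V$ is stable. We write $\Delta:=\Gamma_O$ for the diagonal.

With $m$ and $e$ as in \eqref{eq:me}, consider the nef class
\[N:=nH-mF=eH+mG.\]
It satisfies $N^2=en$, $N\cdot G=e$, $N\cdot F=n$ and $N\cdot H=n-m$.

\begin{lemma}\label{lem:system}
Let $\sL$ be a line bundle of class $N$. A general member of $|\sL|$ is smooth
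and transversal to $\Delta$. Every smooth member $X$ is connected of genus
$1+e(n-1)/2$, and $s^*:\Pic^0(E)\to\Pic^0(X)$ is injective.
\end{lemma}

\begin{proof}
The class $N-\Gamma_c-K_S$ is $eH+mG$ or $eH+(m-1)G$, so it is nef and big. By
Kawamata-Viehweg vanishing, $H^0(S,\sL)\to H^0(\Gamma_c,\sL|_{\Gamma_c})$ is
surjective. The degree of $\sL$ on the genus $1$ curve $\Gamma_c$ is $e$ or
$2e$. So $|\sL|$ has no base point on $\Gamma_c$, unless $e=1$ and $c$ has
order $2$. In that case there is one base point on $\Gamma_c$. A general member
meets $\Gamma_c$ transversally there, and hence is smooth there. The first
assertion now follows from Bertini's theorem, applied on $S$ and on $\Delta$.

For $x\in E$ the same vanishing theorem gives
$H^1(S,s^*\eta(x)\otimes\sL^{-1})=0$. Hence
$H^0(E,\eta(x))\to H^0(X,s^*\eta(x)|_X)$ is surjective. For $x=O$ this shows
that $X$ is connected. For $x\neq O$ it shows that $s^*\eta(x)|_X$ is
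non-trivial. Adjunction gives $2g-2=N^2-N\cdot G=e(n-1)$.
\end{proof}

Let $X\subset S$ be an integral curve of class $N$, and let $M$ be a
torsion-free sheaf of rank $1$ on $X$. Since $X$ is finite of degree $n$ over
$E$, the sheaves
\[W(M):=s_*M,\qquad U(M):=s_*(M(-H))\otimes\det V\]
are vector bundles of rank $n$. The diagonal of $S\times_ES$ is a divisor with
ideal sheaf $\sO(-H)\boxtimes(s^*\det V)(-H)$. Tensoring its resolution with
the pull-back of $M$ from the second factor and pushing forward to the first,
we obtain Beilinson's exact sequence
\begin{equation}\label{eq:resolution}
0\longrightarrow s^*U(M)(-H)\stackrel{\phi}{\longrightarrow}s^*W(M)
\longrightarrow M\longrightarrow0.
\end{equation}
The divisor of $\det\phi$ is $X$. In particular
\begin{equation}\label{eq:class}
\sO(X)\simeq\sO(nH)\otimes s^*\bigl(\det W(M)\otimes\det U(M)^{-1}\bigr).
\end{equation}
We call $M$ \emph{good} if $W(M)$ is a sum of $n$ pairwise non-isomorphic line
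bundles of degree $0$, and $U(M)$ is stable of degree $m$. This is an open
condition in flat families. Indeed, stability and semistability are open, and
the Jordan-H\"older factors of a semistable bundle of degree $0$ vary
algebraically in $\Sym^n\Pic^0(E)$.

\begin{lemma}\label{lem:example}
Let $\sL$ be a line bundle of class $N$. Some integral member of $|\sL|$
carries a good sheaf.
\end{lemma}

\begin{proof}
Let $a:E'\to E$ be a cyclic isogeny of degree $n$, and let $Q$ be any line
bundle of degree $n-m=(n+e)/2$ on $E'$. We claim that there is a surjection
$a^*V\to Q$. The bundle $a^*V$ is semistable of slope $n/2$, and
$\dim\Hom(a^*V,Q)\geq e$ by Riemann-Roch. The image of a non-zero map that is
not surjective has degree between $n/2$ and $(n+e)/2-1$. This is impossible if
$e=1$.

If $e=2$, such an image is a line quotient of degree $n/2$, and each such
quotient accounts for only one line in $\Hom(a^*V,Q)$. There are at most two
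such quotients, unless $a^*V$ is a sum of two isomorphic line bundles. In that
case $S\times_EE'\simeq E'\times\PP^1$. The cyclic group $\ker a$ then acts on
the factor $\PP^1$ and has a fixed point there. This gives a section of $s$
with self-intersection $0$, which does not exist. The claim follows.

The surjection defines a morphism $j:E'\to S$ with $s\circ j=a$ and
$j^*\sO(H)\simeq Q$. Let $X_0$ be its image. The degree of $E'\to X_0$ divides
both $n$ and $n-m$, so it equals $1$. Thus $X_0\cdot F=n$ and
$X_0\cdot H=n-m$, which gives $X_0\equiv N$. The sheaf $M_0:=j_*\sO_{E'}$ is
torsion-free of rank $1$ on $X_0$, and
\[W(M_0)=a_*\sO_{E'},\qquad U(M_0)=a_*(Q^{-1})\otimes\det V.\]
The first bundle is the sum of the $n$ line bundles in the kernel of
$a^*:\Pic^0(E)\to\Pic^0(E')$. The second has degree $-(n-m)+n=m$. Its
pull-back to $E'$ is a sum of line bundles of equal degree, so it is
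semistable, and hence stable. Therefore $M_0$ is good.

Finally, $\det a_*(Q^{-1})\simeq\Nm(Q)^{-1}\otimes\det a_*\sO_{E'}$, and
$\Nm:\Pic^{n-m}(E')\to\Pic^{n-m}(E)$ is surjective. By \eqref{eq:class} we can
choose $Q$ such that $\sO(X_0)\simeq\sL$.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $U$ be a stable bundle of rank $n$ and degree $m$ on $E$, and let
$\Lambda\in\Pic^0(E)$. There are a sum $W$ of $n$ pairwise non-isomorphic line
bundles of degree $0$, with $\det W\simeq\Lambda$, and a map
\[\phi:s^*U(-H)\longrightarrow s^*W\]
whose determinant defines a smooth curve transversal to $\Delta$.
\end{prop}

\begin{proof}
Put $\sL:=\sO(nH)\otimes s^*(\Lambda\otimes\det U^{-1})$ and take $(X_0,M_0)$
from Lemma~\ref{lem:example}. By a theorem of Altman, Iarrobino and Kleiman
\cite{AIK}, every torsion-free sheaf of rank $1$ on an integral projective
curve in a smooth surface is a limit of line bundles. So $X_0$ carries a good
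line bundle. The relative Picard scheme of the family of integral members of
$|\sL|$ is smooth over its base. Hence a general member $X$ also carries a
good line bundle $M$. By Lemma~\ref{lem:system}, $X$ is smooth and transversal
to $\Delta$.

Twisting $M$ by $s^*\eta(x)$ twists $U(M)$ and $W(M)$ by $\eta(x)$, so we may
assume that $U(M)\simeq U$. Then \eqref{eq:class} gives
$\det W(M)\simeq\Lambda$, and \eqref{eq:resolution} provides $\phi$.
\end{proof}

\section{Descending the curve}

The surface $S$, the map $s$ and the divisors $H$, $F$ and $\Delta$ are defined
over $k$. We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $E$ be an elliptic curve over a field $k$ of characteristic $0$, and let
$\xi\in H^1(k,E)$ have degree $n\geq3$. For instance, let $k$ be a number field
and $\xi\in\Sha(E/k)[n]$. Then $\xi$ is visible in the jacobian of a curve
$X/k$ of genus
\[g=\begin{cases}\lfloor n/2\rfloor+1&\text{if }4\nmid n,\\
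n&\text{if }4\mid n.\end{cases}\]
The embedding $E\to\Jac(X)$ is the pull-back along a morphism $X\to E$ of
degree $n$. If $n$ is odd, then $X$ can be taken to be a double cover of
$\PP^1_k$.
\end{theorem}

\begin{proof}
First suppose that $n\not\equiv2\pmod4$. Let $D_0$ be a rational divisor of
degree $n$ on $C$, and take $U$ from Proposition~\ref{prop:twisted}. As $D$
runs over the reduced members of $|D_0|_{\kbar}$, the bundle $W_D$ runs over
all sums of $n$ pairwise non-isomorphic line bundles of degree $0$ with
determinant $\Lambda:=\eta(D_0-nc_0)$. Consider
\[T_D:=\Hom(s^*U(-H),s^*W_D)=H^0(E_{\kbar},U^\vee\otimes V\otimes W_D).\]
The bundle $U^\vee\otimes V$ is semistable of slope $1/2-m/n>0$. So the
corresponding $H^1$ vanishes, and the spaces $T_D$ form a vector bundle over
the set of reduced members of $|D_0|_{\kbar}$. The pairs $(D,\phi)$ for which
$\det\phi$ defines a smooth curve transversal to $\Delta$ form an open subset
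of this bundle. It is non-empty by Proposition~\ref{prop:smooth}.

Rational points are dense in $|D_0|\simeq\PP^{n-1}_k$, so there is such a pair
with $D$ rational. For this $D$, Proposition~\ref{prop:twisted} gives $T_D$ a
$k$-structure, and we may choose $\phi$ rational as well. This means that
${}^\sigma\phi$ is identified with $\phi\otimes\mathrm{id}_{s^*N_\sigma}$ for
every $\sigma$. Hence the curve $X:\det\phi=0$ is defined over $k$. Since $X$
is smooth, $\phi$ has corank $1$ along $X$, and its cokernel $M$ is a line
bundle on $X_{\kbar}$. With $\pi:=s|_X$ we have
\[{}^\sigma M\simeq M\otimes\pi^*N_\sigma.\]
The divisors $F$ and $H$ give rational divisors on $X$ of the coprime degrees
$n$ and $n-m$. By Lemmas~\ref{lem:system} and~\ref{lem:criterion}, $\xi$ is
visible in $\Jac(X)$. The genus is $(n+1)/2$ if $e=1$, and $n$ if $e=2$. The
map $S\to E/\{\pm1\}=\PP^1_k$ given by $\{x,y\}\mapsto\pm(x-y)$ has fibers of
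class $2G$. So it has degree $2e$ on $X$, which proves the last assertion.

Now let $n=2n'$ with $n'\geq3$ odd. By Lemma~\ref{lem:degree} we have
$\xi=\xi_2+\xi'$, with summands of degrees $2$ and $n'$. Let $X'\subset S$ be
the curve just constructed for $\xi'$. Let $K$ be a quadratic \'etale algebra
that kills $\xi_2$, and put $R:=\Res_{K/k}E$. This is the twist of $E\times E$
by the involution that swaps the factors. So there is a double cover $R\to S$
over $k$, branched along $\Delta$. Let $X$ be the preimage of $X'$.

Since $X'$ meets $\Delta$ transversally in two points, $X$ is smooth and
geometrically connected, and its genus satisfies $2g-2=2(n'-1)+2$. Thus
$g=n/2+1$. Pull-back along the ramified double cover $X\to X'$ is injective on
jacobians. Hence the composition $E\to\Jac(X')\to\Jac(X)$ is injective, and it
kills $\xi'$. The same map factors through the diagonal embedding
$E\to\Pic^0(R)\simeq R$, so by Shapiro's lemma it also kills $\xi_2$.
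\end{proof}

\begin{remark}
For $n=3$ this is a new proof of the theorem of \cite{BD}. Elements of orders
$5$, $6$ and $7$ are visible in jacobians of genus $3$, $4$ and $4$
respectively. The factor $2$ is gained because $V$ has odd degree, which makes
the slope $1/2-m/n$ as small as $1/(2n)$ when $n$ is odd.
\end{remark}

\section{Pencils of octics}

For $n=4$ we adapt the pencil argument of Mazur \cite{Ma}, with abelian
surfaces in place of plane cubics. As in \cite{BD}, we work in the dual
projective space in order to obtain an anti-isometry.

Let $\sK\subset\PGL_4(\kbar)$ be the group generated by
\[\alpha(y)=(y_2,y_3,y_0,-y_1),\qquad\beta(y)=(y_1,y_0,iy_3,iy_2).\]
This is the standard projective representation of $(\ZZ/4\ZZ)^2$ coming from
the Heisenberg group of level $4$. Put $z_j:=y_j^2$ and define the octics
\begin{align*}
Q_\lambda:={}&\lambda_0^2z_0z_1z_2z_3
+\lambda_1^2(z_0^2z_1^2+z_2^2z_3^2)+\lambda_2^2(z_1^2z_3^2+z_0^2z_2^2)
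+\lambda_3^2(z_0^2z_3^2+z_1^2z_2^2)\\
&+2\lambda_1\lambda_2(z_0z_1+z_2z_3)(z_1z_3-z_0z_2)
+2\lambda_1\lambda_3(z_0z_3-z_1z_2)(z_0z_1-z_2z_3)\\
&+2\lambda_2\lambda_3(z_1z_2+z_0z_3)(z_1z_3+z_0z_2).
\end{align*}

\begin{prop}[Birkenhake, Lange and van Straten \cite{BLS}]\label{prop:BLS}
For general $\lambda\in\PP^3$, the surface $Q_\lambda=0$ is the image of an
abelian surface under the finite birational morphism given by a line bundle of
type $(1,4)$. The kernel of the polarization, acting by translations, induces
the group $\sK$.
\end{prop}

We need to know that the family $\{Q_\lambda\}$ depends only on $\sK$, and not
on the coordinates. The coordinate points are the fixed points of
$\langle\alpha^2,\beta^2\rangle$, so $\sK$ determines the $z_j$ up to order
and scaling. The $Q_\lambda$ are exactly the quartic forms in the $z_j$ that
\begin{itemize}
\item have degree at most $2$ in each $z_j$,
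\item are invariant under all lifts of elements of $\sK$ with determinant
$\pm1$, and
\item are squares in the remaining variables modulo each $z_j$.
\end{itemize}
Indeed, every $\sK$-orbit of allowed monomials, other than $z_0z_1z_2z_3$,
contains a monomial prime to $z_3$. So a form with the first two properties is
determined by its reduction modulo $z_3$, up to a multiple of $z_0z_1z_2z_3$.
It remains to note that
\[Q_\lambda\equiv(\lambda_1z_0z_1-\lambda_2z_0z_2-\lambda_3z_1z_2)^2
\pmod{z_3}.\]

\begin{theorem}\label{thm:four}
Let $E$ be an elliptic curve over a field $k$ of characteristic $0$. Every
class $\xi\in H^1(k,E)$ of degree $4$ is visible in a principally polarized
abelian threefold.
\end{theorem}

\begin{proof}
Lift $\xi$ to $\delta\in H^1(k,E[4])$ with $\Ob(\delta)=0$. The group $E[4]$
acts on $\PP:=|4\cdot O|$ by translating divisors. The twist $\PP_\delta$ is
isomorphic to $\PP^3_k$. Choose coordinates on $\PP_{\kbar}$ in which $E[4]$
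acts as $\sK$. By the discussion above, the family of surfaces $Q_\lambda=0$
is Galois stable. The sum of the four points of $E[2]$ is a rational point
$P_0\in\PP$ fixed by $E[2]$, and we may assume that $P_0=(1:0:0:0)$.

The lowest order term of $Q_\lambda$ at $P_0$ is the product of the four linear
forms
\[\sqrt{\lambda_1}\,y_1\pm\sqrt{\lambda_2}\,y_2\pm\sqrt{-\lambda_3}\,y_3.\]
Choose a general $k$-rational plane $\Pi$ through $P_0$, say
$\mu_1y_1+\mu_2y_2+\mu_3y_3=0$. The members of the family for which this
quartic term vanishes on $\Pi$ form the pencil spanned by $z_0z_1z_2z_3$ and
$Q_{(0,\mu_1^2,\mu_2^2,-\mu_3^2)}$. This pencil is Galois stable. So it is
given by an $E[4]$-invariant rational function $f$ on $\PP$, defined over $k$.
By invariance, $f$ induces a $k$-rational function $f_\delta$ on
$\PP_\delta$.

Choose a general point $x\in\PP_\delta(k)$, and let $Y\subset\PP$ be the member
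of the pencil on which $f=f_\delta(x)$. Then $Y$ is defined over $k$,
Proposition~\ref{prop:BLS} applies to it, and $x$ is a smooth point of the
twist $Y_\delta$. Let $B$ be the normalization of $Y$. It is geometrically an
abelian surface. The group $E[2]$ acts freely on the fiber of $B$ over $P_0$,
and $Y$ has multiplicity $4$ at $P_0$. So $Y$ has exactly four branches at
$P_0$, all smooth, with four distinct tangent planes. The branch tangent to
$\Pi$ gives a rational point of $B$, which we take as the origin.

Let $L$ be the pull-back of $\sO(1)$ to $B$. The action of $E[4]$ gives an
isomorphism $\psi$ over $k$ from $E[4]$ to the kernel of the polarization
defined by $L$. The twist $B_\delta$ has a rational point above $x$, so
$\psi(\delta)=0$ in $H^1(k,B)$. By Lemma~\ref{lem:operations}, $\xi$ is
visible in the quotient $A$ of $E\times B$ by the graph of $-\psi$.

Finally, $H^0(B,L)$ is dual to $H^0(E,\sO(4\cdot O))$, and the two theta groups
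act contragrediently. So $\psi$ inverts the commutator pairing. The graph of
$-\psi$ is therefore maximal isotropic for the polarization of
$\sO(4\cdot O)\boxtimes L$, which descends to a principal polarization on $A$.
\end{proof}

\begin{cor}\label{cor:dim}
Let $k$ be a field of characteristic $0$. Every class $\xi\in H^1(k,E)$ of
degree $n$ is visible in an abelian variety of dimension at most $d(n)$, with
$d(n)$ as in \eqref{eq:d}.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:degree}(1) and Lemma~\ref{lem:operations}(1), we may assume
that $n$ is a prime power. For odd $n$ use Theorem~\ref{thm:main}, and for
$n=2$ use Lemma~\ref{lem:operations}(2) with $A=E$. If $4\mid n$, then by
Lemma~\ref{lem:degree}(2) the class has degree $4$ over an extension of degree
at most $n/4$. Theorem~\ref{thm:four} and Lemma~\ref{lem:operations}(2) then
give dimension at most $3n/4$.
\end{proof}

\section{Examples attaining the bound}

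In this section $n>1$ is squarefree, so that
$d(n)=1+\sum_{p\mid n}\lfloor p/2\rfloor$. The lower bound comes from the
action of inertia at a place of multiplicative reduction.

\begin{lemma}\label{lem:inertia}
Let $K$ be a complete discretely valued field of characteristic $0$, whose
residue field is perfect of characteristic not dividing $n$. Let $\sigma$ lie
in the inertia group. Let $E/K$ be an elliptic curve with multiplicative
reduction, contained in an abelian variety $A/K$. Suppose that for every prime
$p\mid n$ there is a cocycle $\delta$ with values in $E[p]$ that is trivial in
$H^1(K,A)$ and satisfies $(\sigma-1)\delta_\sigma\neq0$. Then
$\dim A\geq d(n)$.
\end{lemma}

\begin{proof}
We use two results of Grothendieck \cite[3.5, 3.6, 4.3]{SGA}. There is an
$r\geq1$ with $(\sigma^r-1)^2=0$ on the Tate module $T_pA$, and the
characteristic polynomial of $\sigma$ on $T_pA$ has integer coefficients,
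independent of $p$. Write this polynomial as $(x-1)^uP(x)$ with $P(1)\neq0$.
Then $P$ is a product of cyclotomic polynomials $\Phi_j$ with $j>1$. Also
$u\geq2$, because $\sigma$ is unipotent on $T_pE$. On the generalized
$1$-eigenspace of $\sigma$ we have $(\sigma-1)^2=0$. Hence
\begin{equation}\label{eq:kill}
P(\sigma)(\sigma-1)^2=0\quad\text{on }T_pA\text{ and on }A[p^\infty].
\end{equation}

Fix $p\mid n$ and write $\delta_\tau=\tau a-a$ with $a\in A(\overline K)$.
Then $pa\in A(K)$. Let $K'$ be the maximal unramified extension of $K$. The
identity component of the N\'eron model gives a $p$-divisible subgroup
$A^0\subset A(K')$ of finite index, say $p^tc$ with $p\nmid c$. So
$p^{t+1}ca=p^{t+1}b$ for some $b\in A^0$. The point $a':=ca-b$ lies in
$A[p^\infty]$ and satisfies $(\sigma-1)a'=c\delta_\sigma$. Since
$(\sigma-1)^2=0$ on $E[p]$, equation \eqref{eq:kill} gives
\[0=P(\sigma)(\sigma-1)^2a'=c\,P(1)\,(\sigma-1)\delta_\sigma.\]
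Therefore $p\mid P(1)$. For $j>1$, the prime $p$ divides $\Phi_j(1)$ only if
$j$ is a power of $p$. So $P$ has a factor $\Phi_{p^i}$ with $i\geq1$ for
every $p\mid n$, and
\[2\dim A\geq2+\sum_{p\mid n}(p-1).\]
Halving and rounding up gives the result.
\end{proof}

To produce global classes we use a standard combination of Poitou-Tate duality
and Chebotarev's theorem, as in \cite{MR}.

\begin{lemma}\label{lem:global}
Let $E$ be an elliptic curve over a number field $k$, and let $p$ be a prime
such that the image of Galois on $E[p]$ contains $\SL_2(\FF_p)$. Let $v$ be a
finite place and let $\delta_v\in H^1(k_v,E[p])$ satisfy $\Ob(\delta_v)=0$.
Then $\delta_v$ is the restriction of a class $\delta\in H^1(k,E[p])$ with
$\Ob(\delta)=0$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset H^1(k,E[p])$ be the finite group of classes that come from
$E(k_u)$ at every place $u\neq v$. The local Tate pairing with $\delta_v$
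defines a linear form $\ell:\Sigma\to\FF_p$. Let $w\neq v$ be a finite place.
Suppose that
\begin{equation}\label{eq:dual}
\ell(\theta)=0\quad\text{for all $\theta\in\Sigma$ that restrict to $0$ at $w$.}
\end{equation}
Then by Poitou-Tate duality \cite[Theorem~2.3.4]{MR} there is a class $\delta$
that restricts to $\delta_v$ at $v$ and comes from $E(k_u)$ for all
$u\neq v,w$. Its obstruction is trivial at all places other than $w$. By the
reciprocity law for $\Br(k)$, it is trivial.

It remains to find $w$. Put $L:=k(E[p])$. The group $\Gal(L/k)$ has a normal
subgroup of order prime to $p$ without non-zero fixed vectors, of order $2$ if
$p$ is odd and of order $3$ if $p=2$. So $H^1(\Gal(L/k),E[p])=0$, and $\Sigma$
injects into $\Hom(\Gal(\kbar/L),E[p])$. Since $E[p]$ is absolutely
irreducible, it follows that the evaluation map
$\Gal(\kbar/L)\to\Hom(\Sigma,E[p])$ is surjective. Fix a non-zero $T\in E[p]$,
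and choose $\gamma\in\Gal(\kbar/L)$ with $\theta(\gamma)=\ell(\theta)T$ for all
$\theta\in\Sigma$. By Chebotarev's theorem there is a place $w\neq v$ that is
unramified in the finite extension of $L$ cut out by $\Sigma$ and has
Frobenius $\gamma$. This place satisfies \eqref{eq:dual}.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $k$ be a number field and let $n>1$ be squarefree. There are an elliptic
curve $E/k$ and a class $\xi\in H^1(k,E)$ of order $n$ and degree $n$ such that
the least dimension of an abelian variety in which $\xi$ is visible is exactly
\[1+\sum_{p\mid n}\lfloor p/2\rfloor.\]
In particular, for every odd prime $p$ there is a genus $1$ curve of degree $p$
over $\QQ$ that is visible in a hyperelliptic jacobian of dimension $(p+1)/2$,
and in no abelian variety of smaller dimension.
\end{theorem}

\begin{proof}
Choose a finite place $v\nmid n$ with $\mu_n\subset k_v$, and let $\varpi$ be a
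uniformizer at $v$. Apply Hilbert's irreducibility theorem, with approximation
at $v$, to the general Weierstrass equation. We obtain a curve $E/k$ that is
$v$-adically close to $y^2+xy=x^3+\varpi$, and for which the image of Galois on
$E[p]$ contains $\SL_2(\FF_p)$ for all $p\mid n$. Over $k_v$ it is a Tate curve
$\GG_m/q^{\ZZ}$ with $\ord_v(q)=1$.

Let $p\mid n$. Since $\mu_p\subset E(k_v)$, we have $E(k_v)/pE(k_v)\neq0$. By
local duality there is a class of order $p$ in $H^1(k_v,E)$. It has degree $p$,
because period and index agree over $k_v$ by Lichtenbaum \cite{Li}. By
Lemma~\ref{lem:global} it is the restriction of a class $\xi_p\in H^1(k,E)$ of
degree $p$. The sum $\xi:=\sum_{p\mid n}\xi_p$ has order $n$. It has degree
$n$, as one sees by taking the tensor product of algebras that kill the
$\xi_p$. Corollary~\ref{cor:dim} gives the upper bound.

Suppose that $\xi$ is visible in $A$. Then so is each $\xi_p$, being a multiple
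of $\xi$. Represent $\xi_p$ over $k_v$ by a cocycle $\delta$ with values in
$E[p]$, and consider the extension
\[0\to\mu_p\to E[p]\to\ZZ/p\ZZ\to0,\]
whose class is $q\in k_v^*/k_v^{*p}$. Let $\chi\in H^1(k_v,\ZZ/p\ZZ)$ be the
image of $\delta$. If $\chi=0$, then $\xi_p$ comes from $H^1(k_v,\GG_m)=0$ at
$v$, contrary to our choice. So $\chi\neq0$. Since $\chi$ lifts to $E[p]$, we
have $\chi\cup q=0$. As $\ord_v(q)=1$, this forces $\chi$ to be ramified.

Let $\sigma$ lift a topological generator of tame inertia. Then
$\chi(\sigma)\neq0$, and $\sigma-1$ induces an isomorphism
$E[p]/\mu_p\to\mu_p$. Hence $(\sigma-1)\delta_\sigma\neq0$ for every $p\mid n$,
and Lemma~\ref{lem:inertia} gives $\dim A\geq d(n)$. The last assertion follows
with Theorem~\ref{thm:main}.
\end{proof}

These classes are non-trivial at $v$. Over function fields, the same
obstruction persists for classes that are trivial at every place. For the
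function field $K$ of a smooth projective curve, we define $\Sha(E/K)$ using
the completions at all closed points.

\begin{prop}\label{prop:ff}
Let $n>1$ be odd and squarefree. There are a function field $K$ of a curve over
an algebraically closed field of characteristic $0$, an elliptic curve $E/K$
and a class $\xi\in\Sha(E/K)$ of degree $n$ that is not visible in any abelian
variety of dimension less than $d(n)$.
\end{prop}

\begin{proof}
Take an elliptic curve $E$ over $\CC(t)$ with a fiber of type $I_1$. Put
$L:=\CC(t)(E[n])$, and let $K_0$ be the fixed field of an inertia group above
this fiber, with corresponding place $x$. Then $L/K_0$ is cyclic of degree $n$.
A generator $\sigma$ acts on a suitable basis of $E[n]$ by $e_1\mapsto e_1$ and
$e_2\mapsto e_1+e_2$. Since $n$ is odd, $1+\sigma+\dots+\sigma^{n-1}$ kills
$E[n]$. So there is a cocycle $\delta$ on $\Gal(L/K_0)$ with
$\delta_\sigma=e_2$. Its image $\xi\in H^1(K_0,E)$ is killed by $L$, and hence
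has degree $n$. The cocycles $(n/p)\delta$ satisfy
$(\sigma-1)(n/p)\delta_\sigma=(n/p)e_1\neq0$.

Choose $z\in K_0$ with a simple zero at every place that ramifies in $L$,
including $x$. Let $\Omega$ be an algebraic closure of $\CC(\epsilon)$, where
$\epsilon$ is a new variable. Extend the constants of $K_0$ to $\Omega$ and put
\[K:=\Omega K_0(y),\qquad y^n=1-\epsilon/z.\]
The extension $K/\Omega K_0$ is totally ramified at the simple zeros of $z$. By
Abhyankar's lemma, $LK/K$ is unramified. So it splits at every place, and
$\xi\in\Sha(E/K)$.

If $\xi$ is visible in $A$ over $K$, then this already holds over
$K_1:=\Omega_1K_0(y)$ for some finite extension $\Omega_1/\CC(\epsilon)$. Embed
$\Omega_1$ in a field $\CC((\epsilon^{1/r}))$. Substitute for $\epsilon^{1/r}$
a series in $z^2\CC[[z]]$ that is transcendental over $K_0$. This embeds
$\Omega_1K_0$ in the completion $\CC((z))$ of $K_0$ at $x$. There
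$1-\epsilon/z$ is an $n$-th power, so the embedding extends to $K_1$.
Lemma~\ref{lem:inertia}, applied over $\CC((z))$, gives $\dim A\geq d(n)$.
\end{proof}

\end{document}
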